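# Convex rank one subsets of Euclidean buildings of arbitrary type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balser characterized the sets of pairwise antipodal ideal points that lie in the boundary of a convex rank one subset of a Euclidean building of type $A_2$. We extend the characterization to every type and rank. A finite antipodal set is the boundary of a closed convex subset if and only if its holonomy group has a fixed point. An arbitrary antipodal set lies in the boundary of a convex Gromov hyperbolic subset if and only if, in addition, its ideal triangles are uniformly thin. The main step is a linear bound for convex hulls that is independent of the number of points. We also show that Balser's test on triples and his tripods both fail in type $B_2$, and we determine which Borel Anosov actions on locally compact buildings are convex cocompact.

## 1. Introduction

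Let $X$ be a Euclidean building in the sense of Kleiner and Leeb [KL1], of rank $r$ and with finite Weyl group $W$. It is a complete CAT(0) space. It need not be discrete, locally compact, irreducible or algebraic.

Call $A\subset\partial X$ *antipodal* if it has at least three points and any two of them have Tits angle $\pi$. All points of such a set have the same type $\theta$. We call $A$ *regular* if its points are interior to chambers. A closed convex set $C\subset X$ has *rank one* if $\partial C$ is antipodal. Following a suggestion of Kleiner and Leeb, Balser [Ba] asked which antipodal sets lie in the boundary of a convex rank one set.

The obstruction is holonomy [Le]. For $\xi\in A$, let $X_\xi$ be the space of rays to $\xi$, where two rays are identified if they share a subray. The lines joining $\xi$ to $\eta$ define an isometry $h_{\xi\eta}:X_\xi\to X_\eta$ (see §2). The compositions of these maps along closed paths in $A$ based at $\xi$ form the *holonomy group* $\operatorname{Hol}(A)\subset\operatorname{Isom}(X_\xi)$.

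A fixed point of $\operatorname{Hol}(A)$ is the same thing as a **coherent family**. This is a choice of a line $l_{\xi\eta}=l_{\eta\xi}$ joining each pair of distinct points of $A$, such that $l_{\xi\eta}$ and $l_{\xi\zeta}$ always share a ray to $\xi$. The family is **$\delta$-thin** if, for all distinct $\xi,\eta,\zeta$, the line $l_{\xi\eta}$ lies in the closed $\delta$-neighbourhood of $l_{\xi\zeta}\cup l_{\eta\zeta}$. It is *thin* if this holds for some $\delta$.

Corresponding lines of two coherent families are parallel at one fixed distance, so thinness does not depend on the family. It is automatic when $A$ is finite.

### Previous results

The best previous result that I know of is the following.

**Theorem (Balser [Ba]).** *Let $X$ have type $A_2$. A finite antipodal set lies in the boundary of a convex rank one set if and only if each of its triples has trivial holonomy. The same holds for infinite sets under an additional necessary boundedness condition ("goodness").*

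His proof rests on the fact that such a triple bounds a tripod. He notes that a general version is hard to predict even in rank two. For the other rank two types, he singles out the existence of tripods as the essential question.

Later work describes triples of ideal chambers. Parreau [P2] classified generic triples in type $A_2$ and recovered Balser's tripod criterion. Ciobotaru and Le Bars [CL] studied genericity and barycentres of antipodal triples in general type. For CAT($-1$) spaces, Hummel, Lang and Schroeder [HLS] proved that the convex hull of finitely many closed convex sets stays within bounded distance of their union. I know of no extension of Balser's theorem to another irreducible type of rank at least two.

### New results

**Theorem A.** *Let $X$ be any Euclidean building and $A\subset\partial X$ any antipodal set. The following are equivalent.*

1. *$A\subset\partial C$ for some closed convex Gromov hyperbolic set $C\subset X$.*
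2. *$\operatorname{Hol}(A)$ has a fixed point, and the corresponding coherent family is thin.*

*When they hold, $C$ can be chosen so that $\partial C$ is the closure of $A$ in the cone topology. If $A$ is finite, or $A$ is regular, or $X$ is locally compact, they are also equivalent to:*

3. *$A\subset\partial C$ for some convex rank one set $C\subset X$.*

*In particular, a finite antipodal set is the boundary of a closed convex set if and only if its holonomy group has a fixed point.*

In type $A_2$ every antipodal set is regular, so all of Balser's setting is covered, with thinness in the role of goodness. We do not claim (3)⇒(2) when simultaneously $A$ is infinite, $A$ is singular and $X$ is not locally compact.

The existence statement follows from a quantitative result.

**Theorem B.** *There is a constant $K=K(W,\theta)$ with the following property. If $Y$ is the union of a $\delta$-thin coherent family on an antipodal set of type $\theta$, then the closed convex hull of $Y$ lies in the closed $K\delta$-neighbourhood of $Y$.*

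Say that a finite antipodal set *bounds* if it is the boundary of a closed convex set. This can be tested on small subsets.

**Theorem C.** *Let $A$ be a finite antipodal set.*

* (a) *$A$ bounds if and only if all its antipodal subsets with at most $2r+1$ points bound.*
* (b) *If $A$ is regular and $|A|\ge4$, then $A$ bounds if and only if the holonomy around every quadrilateral of distinct points is trivial.*
* (c) *If $-1\in W$, then every regular antipodal triple bounds.*
* (d) *In the building of $\mathrm{Sp}_4(\mathbb Q_p)$, $p$ odd, there is a regular antipodal triple that bounds but is not the boundary of a tripod. There is also a regular antipodal quadruple that does not bound, although all its triples do.*

Theorem D in §8 is an application to groups. It says that a Borel Anosov action on a locally compact building is convex cocompact exactly when all its translation vectors are proportional.

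### Method

We measure distance to $Y$ with a polyhedral metric $N=\max_i f_i$. The function $\inf_{y\in Y}N(y,x)$ need not be convex in $x$. We exchange the infimum and the maximum, and then correct each infimum by a bounded amount. Coherence makes the corrected infimum depend only on a bounded part of $Y$. On that part, for $x$ far from $Y$, the relevant functions split locally as a function of $y$ plus a function of $x$. This produces an exactly convex function.

Polyhedral metrics of this kind are used by Kapovich and Leeb [KaL]. The idea of proving convexity locally, through exact coincidences between functions attached to singular directions, appears in [Ba]. We use none of the results of [Ba].

## 2. Buildings and holonomy

Let $V$ be the model vector space, $\Delta\subset V$ a closed Weyl chamber and $w_0\in W$ the longest element. We assume that $W$ fixes no nonzero vector. A Euclidean factor can be treated as a product of lines, each with Weyl group $\{\pm1\}$.

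Write $\sigma(y,x)\in\Delta$ for the vector distance. In an apartment containing $x$ and $y$, it is the point of $\Delta$ in the $W$-orbit of $x-y$. Types of directions and of ideal points are unit vectors in $\Delta$. Geodesics have unit speed and balls are closed.

We use the following standard facts [KL1, §4], [P1], [BH, II.8–9].

* **(F1)** A point and a germ of a segment lie in a common apartment. Two ideal points lie in the boundary of a common apartment. Each space of directions $\Sigma_yX$ is a spherical building with Weyl group $W$.
* **(F2)** The cosine of the angle between directions of types $u$ and $v$ belongs to the finite set $\{\langle wu,v\rangle:w\in W\}$. The largest element of this set is $\langle u,v\rangle$.
* **(F3)** A Busemann function $b_\zeta$ is convex and 1-Lipschitz. Its right derivative along a geodesic $c$ is $-\cos\angle_{c(t)}(\dot c(t),\zeta)$.

Fix an antipodal set $A$. The types of antipodal points are exchanged by $-w_0$. Since $|A|\ge3$, all points of $A$ have one type $\theta=-w_0\theta$. The finite set $S=\{\langle w\theta,\theta\rangle:w\in W\}$ is therefore symmetric about $0$. Fix $s_1\in[0,1)$ with $S\setminus\{\pm1\}\subset[-s_1,s_1]$.

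The next lemma is well known.

**Lemma 2.1.** *For distinct $\xi,\eta\in A$, every ray to $\xi$ shares a subray with a unique line joining $\eta$ to $\xi$.*

*Proof.* Some line joins $\eta$ to $\xi$, so $b_\xi+b_\eta$ is bounded below by the triangle inequality. Along a ray $c$ to $\xi$, its right derivative is $-1-\cos\angle_{c(t)}(\xi,\eta)$. This is at most $-(1-s_1)$ unless the angle is $\pi$. Hence the angle is $\pi$ at some point, and the rays from that point to $\xi$ and $\eta$ form a line. Uniqueness holds because parallel lines that meet are equal. ∎

The union of the lines joining $\xi$ and $\eta$ is a closed convex set $P(\xi,\eta)$. It splits as the product of $\mathbb R$ and a Euclidean building of rank $r-1$ [KL1, §4.8]. If $A$ is regular, it is a single apartment.

Metrize $X_\xi$ by the infimal distance between rays. Lemma 2.1 identifies both $X_\xi$ and $X_\eta$ isometrically with the cross-section of $P(\xi,\eta)$. This defines $h_{\xi\eta}$. It also shows that $X_\xi$ is the usual space of strong asymptote classes. A fixed point of $\operatorname{Hol}(A)$ amounts to points $z_\xi\in X_\xi$ with $h_{\xi\eta}z_\xi=z_\eta$ for all $\xi\neq\eta$, that is, to a coherent family.

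For a coherent family and distinct $\xi,\eta,\zeta$, the set
$$G=l_{\xi\eta}\setminus(l_{\xi\zeta}\cup l_{\eta\zeta})$$
is a bounded open interval, possibly empty. We call it a **gap**. If all gaps have length at most $D$, the family is $D/2$-thin.

**Lemma 2.2.** *Let $g$ be the length of this gap.*

* (a) *If the family is $\delta$-thin, then $g\le4\delta/(1-s_1)$.*
* (b) *There are two points of $l_{\xi\eta}$ whose rays to $\zeta$ have distance at least $g\sqrt{1-s_1^2}/|S|$ in $X_\zeta$.*

*Proof.* Assume $g>0$ and let $p\in l_{\xi\eta}$. If $\angle_p(\xi,\zeta)=\pi$, then $[p,\xi)\cup[p,\zeta)$ is a line sharing a ray with $l_{\xi\zeta}$. It therefore equals $l_{\xi\zeta}$, and $p\notin G$. The same holds with $\eta$ in place of $\xi$. Since $\angle_p(\eta,\zeta)=0$ implies $\angle_p(\xi,\zeta)=\pi$, we have $\angle_p(\eta,\zeta)\notin\{0,\pi\}$ on $G$. Orient $l_{\xi\eta}$ towards $\eta$. Then the slopes of $b_\zeta$ on $G$ lie in $S\cap[-s_1,s_1]$.

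(a) The function $b_\xi+b_\zeta$ is 2-Lipschitz and has slope at least $1-s_1$ on $G$. It is constant on $l_{\xi\zeta}$, which contains the initial point of $\overline G$. So the midpoint of $G$ has distance at least $(1-s_1)g/4$ from $l_{\xi\zeta}$. By symmetry the same bound holds for $l_{\eta\zeta}$.

(b) By convexity, $b_\zeta$ is affine on some $[p,q]\subset\overline G$ of length at least $g/|S|$. Let $s$ be its slope there. By (F3), $\angle_p(q,\zeta)+\angle_q(p,\zeta)=\pi$. Thus $[p,q]$ and the two rays to $\zeta$ bound a flat half-strip [BH, II.9.3]. Its width is $d(p,q)\sqrt{1-s^2}$. ∎

## 3. The union of a coherent family

Throughout §§3–5, fix a coherent family whose gaps have length at most $D$, and fix a number $L>60D$. We call its members *family lines* and denote their union by $Y$.

**Lemma 3.1.**

* (a) *Let $I$ be a segment of length $L$ in a family line, and let $y\in Y$. Some family line contains a nondegenerate subsegment of $I$ and passes within $L$ of $y$.*
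* (b) *For any two points of $Y$, some family line passes within $L$ of both.*
* (c) *For $y_1,y_2,y_3\in Y$, some point of $Y$ lies within $2L$ of all three segments $[y_i,y_j]$.*

*Proof.* In each case choose $F\subset A$ with $|F|\le6$ such that the given data lie on family lines with endpoints in $F$. Let $Y_F$ be the union of all family lines with endpoints in $F$. Let $E$ be the union of the gaps defined by triples in $F$. There are at most $\binom62\cdot4=60$ of these. So $E$ meets any geodesic in finitely many intervals of total length less than $L$.

For $z\in Y_F\setminus E$, define a relation on $F$ by
$$\xi\sim_z\eta\iff \xi=\eta\ \text{ or }\ z\notin l_{\xi\eta}.$$
It is transitive because $z$ lies in none of the gaps. It is thus an equivalence relation, and it has at least two classes because $z\in Y_F$.

Given two such points $z,z'$, some pair is inequivalent for both relations. Indeed, take $\xi\not\sim_z\eta$. If $\xi\sim_{z'}\eta$, take $\zeta$ in another $\sim_{z'}$-class. Then one of the pairs $(\xi,\zeta)$, $(\eta,\zeta)$ works. We have shown:
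$$\text{any two points of }Y_F\setminus E\text{ lie on a family line with endpoints in }F.\tag{3.1}$$

For (a), choose $z\in Y_F\setminus E$ within $L$ of $y$. The set $I\setminus E$ is infinite. By (3.1), one of the finitely many lines of $Y_F$ through $z$ contains two points of $I$. This proves (a). Part (b) follows by taking $I$ through one of the two points.

For (c), choose $z_i\in Y_F\setminus E$ within $L$ of $y_i$. By (3.1), there are $\xi,\eta\in F$ such that $\xi,z_1,z_2,\eta$ occur in this order on $l_{\xi\eta}$. Let $z\in[z_1,z_2]\setminus E$. By (3.1) again, $z_3\in[z,\zeta)$ for some $\zeta\in F$.

Since $\xi\not\sim_z\eta$, we have $\zeta\not\sim_z\xi$ or $\zeta\not\sim_z\eta$. In the first case $l_{\xi\zeta}=[z,\xi)\cup[z,\zeta)$, so $z\in[z_1,z_3]$. In the second case $z\in[z_2,z_3]$. Now write
$$[z_1,z_2]\cap[z_1,z_3]=[z_1,p],\qquad [z_1,z_2]\cap[z_2,z_3]=[q,z_2].$$
Either $p\in[q,z_2]$, or the open segment between $p$ and $q$ lies in $E$. So $p\in Y$ is within $L$ of all three segments $[z_i,z_j]$. By convexity of the metric, it is within $2L$ of all three segments $[y_i,y_j]$. ∎

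### A corrected infimum

Fix $s_0\in(0,1]$; its value is chosen in §4. Call $\varphi:X\to[0,\infty)$ **admissible** if:

* it is convex and 1-Lipschitz;
* on each family line it is piecewise affine with finitely many pieces, and each nonzero slope has absolute value at least $s_0$.

On a family line $l$, such a function attains its minimum on a nonempty closed interval $Z_l$, and
$$d(y,Z_l)\le\bigl(\varphi(y)-\min\nolimits_l\varphi\bigr)/s_0\qquad(y\in l).\tag{3.2}$$

A **plateau** of $\varphi$ is a segment of length $L$ in a family line on which $\varphi$ is constant. Define
$$\mu(\varphi)=\begin{cases}\sup\{\varphi(I): I\text{ a plateau of }\varphi\}&\text{if }\varphi\text{ has a plateau},\\[2pt] \inf_Y\varphi&\text{otherwise.}\end{cases}$$
The reason for this definition is that $\mu(\varphi)$ can be read off near any almost minimal point.

**Lemma 3.2.** *Let $\varphi,\varphi'$ be admissible.*

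* (a) *$\inf_Y\varphi\le\mu(\varphi)\le\inf_Y\varphi+L$.*
* (b) *Let $a\ge0$ and $R=3L+2(a+L)/s_0$. Suppose that $y_0\in Y$ satisfies $\varphi(y_0)\le\inf_Y\varphi+a$ and $\varphi'(y_0)\le\inf_Y\varphi'+a$. If $\varphi'-\varphi$ equals a constant $c$ on the ball $B=B(y_0,R)$, then $\mu(\varphi')=\mu(\varphi)+c$.*

*Proof.* (a) Let $I$ be a plateau and $y\in Y$. Take a line $l$ as in Lemma 3.1(a). The convex function $\varphi|_l$ is constant on a nondegenerate subsegment of $I$, so this subsegment lies in $Z_l$. Hence $\varphi(I)=\min_l\varphi\le\varphi(y)+L$. This gives the upper bound. The lower bound is clear.

(b) We make two observations.

*For every plateau $I$ of $\varphi$, there is a plateau in $B$ with the same value.* Apply Lemma 3.1(a) to $I$ and $y_0$, obtaining a line $l$. As above, $Z_l$ meets $I$. At a point of $l$ within $L$ of $y_0$, we have $\varphi\le\min_l\varphi+a+L$. By (3.2), there is $z\in Z_l$ with
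$$d(y_0,z)\le L+(a+L)/s_0.$$
If $Z_l$ has length at least $L$, it contains a plateau through $z$, and this plateau lies in $B$. Otherwise all of $I$ lies within $2L$ of $z$, hence in $B$.

*If $\varphi$ has no plateau, then $\inf_Y\varphi=\inf_{Y\cap B}\varphi$.* Let $y\in Y$ satisfy $\varphi(y)\le\varphi(y_0)$. Take a family line $l$ passing within $L$ of $y$ and $y_0$. By (3.2), both points are within $L+(a+L)/s_0$ of $Z_l$. Since $Z_l$ has length less than $L$, we get $y\in B$.

Both observations also apply to $\varphi'$. The two functions have the same plateaus in $B$, so either both have plateaus or neither does. In each case $\mu(\varphi)$ and $\mu(\varphi')$ are computed inside $B$, where the functions differ by $c$. ∎

## 4. Components of the vector distance

For $\lambda\in\Delta$ put
$$f_\lambda(y,x)=\langle\lambda,\sigma(y,x)\rangle .$$
This is linear in $\lambda$. In an apartment it equals $\max_{w\in W}\langle w\lambda,x-y\rangle$. It is nonnegative because the vectors $w\lambda$ sum to zero. The following properties are standard.

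**Lemma 4.1.** *The function $f_\lambda$ is convex and $|\lambda|$-Lipschitz in each variable. Along a line of type $\theta$, the function $f_\lambda(\cdot,x)$ is piecewise affine with slopes in $\{\langle\lambda,w\theta\rangle:w\in W\}$.*

*Proof.* We may assume $|\lambda|=1$. For $\zeta\in\partial X$ of type $\lambda$, integrating (F3) along $[y,x]$ and using (F2) gives
$$b_\zeta(y)-b_\zeta(x)\le f_\lambda(y,x).$$
Equality holds for a suitable $\zeta$ in the boundary of an apartment containing $x$ and $y$. So $f_\lambda(\cdot,x)$ is a supremum of convex 1-Lipschitz functions. For the other variable, use $f_\lambda(y,x)=f_{-w_0\lambda}(x,y)$.

A one-sided slope along the line can be computed in an apartment containing $x$ and the relevant germ. Since $-\theta\in W\theta$, it lies in the stated set. A convex function with finitely many slopes is piecewise affine. ∎

Let $\alpha_1,\dots,\alpha_r$ be the inward unit normals of $\Delta$, so $\langle\alpha_i,\alpha_j\rangle\le0$ for $i\ne j$. Let $\omega_1,\dots,\omega_r$ span the edges of $\Delta$, with $\langle\omega_i,\alpha_j\rangle=0$ for $i\ne j$. Choose $\rho$ in the interior of $\Delta$ and normalize by $\langle\omega_i,\rho\rangle=1$. Taking $\rho$ long enough, we have $|\omega_i|\le1$. Put
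$$f_i=f_{\omega_i},\qquad N=\max_i f_i .$$
Then $N$ is 1-Lipschitz in each variable, and $c_0d\le N\le d$ for some $c_0=c_0(W)>0$.

The next lemma is the exact splitting on which the construction depends.

**Lemma 4.2.** *Let $B,U\subset X$ be convex. Suppose that $\langle\alpha_i,\sigma(y,x)\rangle>0$ for all $(y,x)\in B\times U$. Then, for $x,x'\in U$, the function $f_i(\cdot,x')-f_i(\cdot,x)$ is constant on $B$.*

*Proof.* Fix $y\in B$. For $x\in U$, the hypothesis says that $x\neq y$ and that the direction of $[y,x]$ lies in the open star of a vertex of $\Sigma_yX$ of type $\omega_i/|\omega_i|$. Open stars of distinct vertices of the same type are disjoint open sets. The direction depends continuously on $x$, and $U$ is connected. So this vertex $u(y)$ does not depend on $x\in U$.

Let $c$ be a geodesic starting at $y$. Choose an apartment containing $x$ and the germ of $c$, with coordinates in which $y=0$ and $x\in\Delta$. Then $u(y)$ is the direction of $\omega_i$.

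The vectors of $W\omega_i$ that maximize the scalar product with $x$ form the orbit of $\omega_i$ under the stabilizer of $x$. This stabilizer is generated by simple reflections other than the $i$-th, so it fixes $\omega_i$. Thus $\omega_i$ is the only maximizer, and
$$f_i(c(t),x)=\langle\omega_i,x-c(t)\rangle$$
for small $t\ge0$. The right derivative at $0$ is $-|\omega_i|\cos\angle(u(y),\dot c(0))$, which does not depend on $x$.

Hence the Lipschitz function $f_i(\cdot,x')-f_i(\cdot,x)$ has right derivative zero along every geodesic in $B$. ∎

Let $T$ be the set of positive numbers of the form $\langle\omega_i,w\theta\rangle$. Define the finite set
$$\Lambda=\{\omega_1,\dots,\omega_r\}\cup\Bigl\{\frac{t\omega_i+s\omega_j}{s+t}:\ i\ne j,\ s,t\in T\Bigr\}.$$
Let $s_0$ be the least positive number of the form $\langle\lambda,w\theta\rangle$ with $\lambda\in\Lambda$ and $w\in W$. For $\lambda\in\Lambda$ we have $f_\lambda\le N$, and each $f_\lambda(\cdot,x)$ is admissible by Lemma 4.1.

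**Lemma 4.3.** *There is $\kappa=\kappa(W,\theta)>0$ with the following property. Let $\lambda\in\Lambda$, let $B,U\subset X$ be convex, and suppose that $N-f_\lambda<\kappa N$ on $B\times U$. Then $f_\lambda(\cdot,x')-f_\lambda(\cdot,x)$ is constant on $B$ for all $x,x'\in U$.*

*Proof.* Write $\alpha_i=\sum_jc_{ij}\omega_j$. Pairing with the $\alpha_j$ shows that $c_{ii}>0$ and that $c_{ij}\le0$ for $j\ne i$. Pairing with $\rho$ gives $\sum_jc_{ij}=\langle\alpha_i,\rho\rangle>0$. Therefore
$$\langle\alpha_i,\sigma\rangle=\sum_jc_{ij}f_j\ \ge\ \langle\alpha_i,\rho\rangle N-c_{ii}(N-f_i).\tag{4.1}$$

Write $\lambda=\sum_i m_i\omega_i$, with $m_i\ge0$ and $\sum m_i=1$. Then $m_i(N-f_i)\le N-f_\lambda$. Let $\kappa$ be the minimum of $m_i\langle\alpha_i,\rho\rangle/c_{ii}$ over all $\lambda\in\Lambda$ and all $i$ with $m_i>0$. The hypothesis makes the right side of (4.1) positive on $B\times U$ whenever $m_i>0$. Apply Lemma 4.2 to these indices and add. ∎

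## 5. Proof of Theorem B

Define
$$n(x)=\inf_{y\in Y}N(y,x),\qquad \mu_\lambda(x)=\mu\bigl(f_\lambda(\cdot,x)\bigr),\qquad \Phi(x)=\max_{\lambda\in\Lambda}\mu_\lambda(x).$$
The function $n$ is 1-Lipschitz and satisfies $c_0\,d(x,Y)\le n(x)\le d(x,Y)$. We first prove a coarse minimax statement.

**Lemma 5.1.** *With $K_1=2|W|+2r+2$, we have $\;n-K_1L\le\Phi\le n+L$.*

*Proof.* The upper bound follows from $f_\lambda\le N$ and Lemma 3.2(a). For the lower bound, fix $x$ and put $M=\Phi(x)$, $\varphi_i=f_i(\cdot,x)$ and $K_0=2|W|+2$. Since $\inf_Y\varphi_i\le M$, there are points $y_i\in Y$ with $\varphi_i(y_i)\le M+L$. This settles the case $r=1$.

*Step 1. For $i\ne j$, there is a point of $Y$ at which $\varphi_i,\varphi_j\le M+K_0L$.*

Suppose not. By Lemma 3.1(b), some family line contains points $p,q$ with $\varphi_i(p)\le M+2L$ and $\varphi_j(q)\le M+2L$. Our assumption forces $\varphi_j(p)>\varphi_i(p)$ and $\varphi_i(q)>\varphi_j(q)$. So there is $z$ between $p$ and $q$ with $\varphi_i(z)=\varphi_j(z)$, and this common value exceeds $M+K_0L$.

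Let $J$ be the segment of the line of length $2|W|L$ centred at $z$. Both functions exceed $M+2L$ on $J$, so $J$ lies strictly between $p$ and $q$. Orient the line from $p$ to $q$. By convexity, $\varphi_i$ has positive slopes on $J$ and $\varphi_j$ has negative slopes on $J$.

Each function has at most $|W|-1$ break points on the line. Hence $J$ contains a segment $I$ of length $L$ on which both are affine, with slopes $s$ and $-t$ respectively, where $s,t\in T$. Put $\lambda=(t\omega_i+s\omega_j)/(s+t)\in\Lambda$. Then $I$ is a plateau of $f_\lambda(\cdot,x)$ with value greater than $M$. This contradicts $\mu_\lambda(x)\le M$.

*Step 2. For any set of $m\ge2$ indices, there is a point of $Y$ at which the corresponding functions are all at most $M+(K_0+2(m-2))L$.*

We use induction, starting from Step 1. For $m\ge3$, omit in turn three different indices. The induction hypothesis gives three points of $Y$. Each of the $m$ functions satisfies the previous bound at two of these points, and hence on the segment joining them. The point given by Lemma 3.1(c) satisfies the bound increased by $2L$.

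Taking $m=r$ gives $n(x)\le M+K_1L$. ∎

Put $a=(K_1+6)L$ and $R=3L+2(a+L)/s_0$. The ratios $a/L$ and $R/L$ depend only on $W$ and $\theta$. We can therefore choose $K_2=K_2(W,\theta)$ with
$$\kappa\,(K_2L-L-R)>a+2R.\tag{5.1}$$

**Proposition 5.2.** *The function $\Psi=\max\{\Phi,(K_2+2)L\}$ is convex and 1-Lipschitz on $X$.*

*Proof.* Both properties are local along geodesics. So it suffices to prove them on $U=B(x,L)$ for each $x\in X$. If $n(x)\le K_2L$, then $\Psi$ is constant on $U$ by Lemma 5.1.

Assume $n(x)>K_2L$. Choose $y_0\in Y$ with $N(y_0,x)\le n(x)+L$, and put $B=B(y_0,R)$. Let $\Lambda'$ be the set of $\lambda\in\Lambda$ such that $\mu_\lambda(x_1)=\Phi(x_1)$ for some $x_1\in U$. Then $\Phi=\max_{\lambda\in\Lambda'}\mu_\lambda$ on $U$.

Fix $\lambda\in\Lambda'$ and such a point $x_1$. For every $x'\in U$, Lemmas 3.2(a) and 5.1 give
$$\inf_Yf_\lambda(\cdot,x')\ \ge\ \inf_Yf_\lambda(\cdot,x_1)-2L\ \ge\ \Phi(x_1)-3L\ \ge\ n(x)-(K_1+4)L.$$
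Also $N(y_0,x')\le n(x)+2L$. Hence
$$f_\lambda(y_0,x')\ \le\ N(y_0,x')\ \le\ \inf_Yf_\lambda(\cdot,x')+a\qquad(x'\in U).\tag{5.2}$$

In particular, $N-f_\lambda\le a$ on $\{y_0\}\times U$. By the Lipschitz bounds, on $B\times U$ we have
$$N-f_\lambda\le a+2R,\qquad N\ge K_2L-L-R.$$
By (5.1) and Lemma 4.3, the function $f_\lambda(\cdot,x')-f_\lambda(\cdot,x)$ is constant on $B$. By (5.2), Lemma 3.2(b) applies to $f_\lambda(\cdot,x)$ and $f_\lambda(\cdot,x')$. It yields
$$\mu_\lambda(x')=f_\lambda(y_0,x')+\bigl(\mu_\lambda(x)-f_\lambda(y_0,x)\bigr)\qquad(x'\in U).$$
The right side is convex and 1-Lipschitz in $x'$ by Lemma 4.1. Thus $\Psi|_U$ is a maximum of finitely many convex 1-Lipschitz functions. ∎

*Proof of Theorem B.* By Lemma 2.2(a) we may take $D=4\delta/(1-s_1)$. The set $\{\Psi\le(K_2+2)L\}$ is closed and convex. It contains $Y$, since $\Phi\le L$ there. By Lemma 5.1, each of its points satisfies
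$$d(x,Y)\le (K_1+K_2+2)L/c_0 .$$
This bound therefore holds on the closed convex hull of $Y$, for every $L>60D$. Letting $L$ decrease to $60D$ proves the theorem with
$$K=\frac{240\,(K_1+K_2+2)}{c_0(1-s_1)}.\qquad∎$$

## 6. Proof of Theorem A

**(2)⇒(1).** Let $C$ be the closed convex hull of the union $Y$ of a thin coherent family. By Theorem B, $C$ lies within bounded distance of $Y$. By Lemma 3.1(c), every triangle in $C$ has a point within a uniform distance of all three sides. Convexity of the metric then makes the triangles uniformly slim. So $C$ is Gromov hyperbolic.

The set $\partial C$ is closed in the cone topology and contains $A$. Conversely, let $c$ be a ray in $C$. By Theorem B and Lemma 3.1(b), there is $R_0$ such that, for each $k$, some family line contains points $p_k,q_k$ within $R_0$ of $c(0),c(k)$ respectively. Let $\xi_k\in A$ be an endpoint of that line with $q_k\in[p_k,\xi_k)$. The ray $[c(0),\xi_k)$ passes within $2R_0$ of $c(k)$. Hence $\xi_k\to c(\infty)$, and $\partial C=\overline A$.

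**(1)⇒(3).** Suppose that two rays $c,c'$ in $C$ with a common origin have Tits angle $\phi<\pi$. Then $d(c(t),c'(t))\le2t\sin(\phi/2)$, so the Gromov product of $c(t)$ and $c'(t)$ tends to infinity. By hyperbolicity the rays are asymptotic. So $\partial C$ is antipodal.

**Necessity of (2).** Let $C$ be any closed convex set with $A\subset\partial C$. Let $C_\xi\subset X_\xi$ consist of the classes of rays contained in $C$. A line joining two points of $A$ that meets $C$ is contained in $C$. By Lemma 2.1,
$$C\cap P(\xi,\eta)\cong\mathbb R\times C_\xi,\qquad h_{\xi\eta}(C_\xi)=C_\eta .$$
In particular, $C_\xi$ is nonempty, closed, convex and invariant under $\operatorname{Hol}(A)$.

Suppose that $C_\xi$ is bounded. Its circumcentre is fixed by $\operatorname{Hol}(A)$ and defines a coherent family contained in $C$. By Lemma 2.2(b), all gaps have length at most
$$|S|\operatorname{diam}(C_\xi)/\sqrt{1-s_1^2}.$$
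So (2) holds.

If $C$ is hyperbolic, its flat strips have bounded width, so $C_\xi$ is bounded. This proves (1)⇒(2).

If $C$ has rank one, it contains no flat half-plane, so $C_\xi$ contains no ray. When $A$ is regular or $X$ is locally compact, $X_\xi$ is proper, and hence $C_\xi$ is bounded. This proves (3)⇒(2) in these two cases.

It remains to prove (3)⇒(2) for finite $A$ in an arbitrary building. Only a fixed point is needed. We use two theorems about a finitely generated group acting isometrically on a complete CAT(0) space $Z$, and the simple random walk for a finite symmetric generating set.

* If the rate of escape in $Z$ is positive, almost every trajectory follows a geodesic ray of $Z$ with sublinear error (Karlsson–Margulis [KM]).
* If $Z$ has finite telescopic dimension, the rate of escape is zero, and no point of $\partial Z$ is fixed, then there is an invariant flat subspace, possibly a point (Izeki [Iz]).

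Apply these to $\operatorname{Hol}(A)$ acting on $Z=C_\xi$. The group is finitely generated because $A$ is finite. The space $Z$ has finite telescopic dimension, because its asymptotic cones are convex subsets of Euclidean buildings of rank $r-1$ [KL1, §5.1]. Since $Z$ contains no ray, the rate of escape is zero and $\partial Z$ is empty. So there is an invariant flat. It contains no ray, and is therefore a point. ∎

## 7. Proof of Theorem C

Fix $\xi\in A$. The group $\operatorname{Hol}(A)$ is generated by the triangle holonomies
$$g_{\eta\zeta}=h_{\zeta\xi}\,h_{\eta\zeta}\,h_{\xi\eta},$$
where $\eta,\zeta$ are distinct points of $A\setminus\{\xi\}$. They satisfy $g_{\zeta\eta}=g_{\eta\zeta}^{-1}$.

**(a)** Necessity follows from Theorem A. For sufficiency we use Helly's theorem in the following form [Iv]. In a CAT(0) space whose compact subsets have dimension at most $m$, a finite family of convex sets has a common point if every subfamily with at most $m+1$ members does. This applies to the building $X_\xi$ with $m=r-1$.

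Any $r$ of the generators involve at most $2r+1$ points of $A$. By Theorem A, their fixed point sets intersect. These sets are convex, so all the generators have a common fixed point. ∎

Now let $A$ be regular. An apartment with $\xi$ in its boundary has a chart in which $\xi$ is the direction $\theta$, and this chart is unique up to translation. Two such apartments share a Weyl sector towards $\xi$, on which the charts differ by a translation. Thus $X_\xi$ is canonically an affine space over $V/\mathbb R\theta$.

On $P(\xi,\eta)$, the charts for $\xi$ and for $\eta$ differ by $w_0$, up to translation. Hence
$$h_{\xi\eta}\text{ is affine with linear part }w_0.\tag{7.1}$$

Part **(b)** follows from Theorem A and the next lemma.

**Lemma 7.1.** *Let $A$ be regular with $|A|\ge4$, possibly infinite. Then $\operatorname{Hol}(A)$ has a fixed point if and only if every quadrilateral has trivial holonomy.*

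*Proof.* By (7.1), quadrilateral holonomies are translations. If there is a coherent family, they have fixed points and so are trivial.

Conversely, $g_{\eta'\zeta}^{-1}g_{\eta\zeta}$ is the holonomy around $(\xi,\eta,\zeta,\eta')$. If all these are trivial, then $g_{\eta\zeta}=g_\zeta$ depends only on $\zeta$, and $g_\zeta=g_\eta^{-1}$ for $\eta\ne\zeta$. Since $A\setminus\{\xi\}$ has at least three points, all the $g_\zeta$ are equal and have square one. So $\operatorname{Hol}(A)$ has order at most two and fixes a point. ∎

**(c)** If $-1\in W$, then $w_0=-1$. The holonomy group of a triple is generated by one affine map with linear part $-1$. Such a map has a fixed point. ∎

*Remark.* In type $A_2$, the element $w_0$ acts trivially on $V/\mathbb R\theta$. So $\operatorname{Hol}(A)$ consists of translations, and it has a fixed point exactly when all triangle holonomies are trivial. This recovers Balser's criterion.

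**(d)** The building of $\mathrm{Sp}_4(\mathbb Q_p)$ is the space of self-dual ultrametric norms on $\mathbb Q_p^4$ [BT]. The apartment of a symplectic basis consists of norms for which that basis is orthogonal. The coordinate projections of the basis do not increase any of these norms.

Give $\mathbb Q_p^2\otimes\mathbb Q_p^2$ the symplectic form $(u\otimes e,u'\otimes e')\mapsto(u\cdot u')\det(e,e')$. Take pairwise independent vectors $e_1,e_2,e_3$ with sum zero, and put
$$u_1=(1,0),\qquad u_2=u_3=(p,1).$$
Consider the three isotropic flags $\langle u_i\otimes e_i\rangle\subset\mathbb Q_p^2\otimes e_i$. Let $u_i'$ span the orthogonal complement of $u_i$. For $i\ne j$ we have $u_i\cdot u_j\ne0$, so
$$u_i\otimes e_i,\quad u_j'\otimes e_i,\quad u_i'\otimes e_j,\quad u_j\otimes e_j$$
is a symplectic basis up to scaling. The $i$-th and $j$-th flags are opposite chambers at infinity of its apartment $F_{ij}$.

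Fix any regular type $\theta$, and let $\xi_i$ be the point of that type in the $i$-th chamber. Since $-1\in W$, these points form an antipodal triple. It bounds by (c).

Let $P_{ij}$ be the projection of $\mathbb Q_p^2$ onto $\langle u_i\rangle$ along $\langle u_j'\rangle$. Let $Q_{ij}$ be the projection onto $\langle e_i\rangle$ along $\langle e_j\rangle$. Both $P_{ij}\otimes Q_{ij}$ and $1\otimes Q_{ij}$ are coordinate projections for $F_{ij}$. We compute
$$P_{31}u_1=p^{-1}u_3,\qquad P_{12}u_3=(1+p^2)p^{-1}u_1,\qquad Q_{12}Q_{31}Q_{23}e_1=-e_1.$$
Hence
$$(P_{12}\otimes Q_{12})(P_{31}\otimes Q_{31})(1\otimes Q_{23})(u_1\otimes e_1)=-\frac{1+p^2}{p^2}\,u_1\otimes e_1 .$$
The scalar has $p$-adic absolute value $p^2>1$. So no norm lies in $F_{12}\cap F_{23}\cap F_{31}$. The centre of a tripod with ends $\xi_1,\xi_2,\xi_3$ would lie in this intersection. Thus there is no such tripod.

For the quadruple, choose an element $t$ of the diagonal torus of $F_{12}$ whose translation vector $v$ points into the open chamber of $\xi_1$ and is not parallel to $\theta$. Then $t^k\xi_3\to\xi_1$. Opposition is an open condition, so after replacing $t$ by a power, the set $\{\xi_1,\xi_2,\xi_3,t\xi_3\}$ is antipodal. All its triples bound by (c).

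Let $\bar v\neq0$ be the class of $v$ in $V/\mathbb R\theta$. The element $t$ translates $X_{\xi_1}$ by $\bar v$ and $X_{\xi_2}$ by $-\bar v$. The holonomy $H:X_{\xi_1}\to X_{\xi_2}$ through $\xi_3$ has trivial linear part. The holonomy through $t\xi_3$ is $tHt^{-1}=H-2\bar v\ne H$. By (b), the quadruple does not bound. ∎

## 8. Convex cocompact groups

Let $X$ be locally compact. Let $\Gamma$ be a nonelementary word hyperbolic group acting on $X$ by isometries that preserve $\sigma$. Here we call the action *Borel Anosov* if the following hold (compare [KLP]).

* Orbit maps are quasi-isometric embeddings.
* There is a continuous equivariant map $\beta$ from $\partial\Gamma$ to the chambers of $\partial X$ that sends distinct points to opposite chambers.
* Each $\gamma$ of infinite order, with fixed points $\gamma^\pm\in\partial\Gamma$, translates the apartment joining $\beta(\gamma^-)$ to $\beta(\gamma^+)$ towards an interior point of $\beta(\gamma^+)$.

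Write $v(\gamma)\in\Delta$ for the translation vector.

**Theorem D.** *A Borel Anosov action is cocompact on some nonempty invariant closed convex subset of $X$ if and only if all the vectors $v(\gamma)$ lie on one ray.*

For comparison, in irreducible symmetric spaces of higher rank, Zariski dense convex cocompact groups are uniform lattices [KL2, Q2]. Over nonarchimedean local fields, having all translation vectors on one ray is compatible with Zariski density [Q1].

*Proof.* Suppose that $\Gamma$ acts cocompactly on $C$. Then $C$ is quasi-isometric to $\Gamma$. So $C$ is hyperbolic, $\partial C$ is antipodal, and all points of $\partial C$ have one type. Each $\gamma$ of infinite order has an axis in $C$, so $v(\gamma)$ is a multiple of that type.

Conversely, suppose that all $v(\gamma)$ are positive multiples of a unit vector $\theta$. Then $\theta$ is regular, and $\theta=-w_0\theta$ because $v(\gamma^{-1})=-w_0v(\gamma)$. Identify $\partial\Gamma$ with the antipodal set $A$ of points of type $\theta$ in the chambers $\beta(\partial\Gamma)$. Each $\gamma$ of infinite order acts trivially on $X_{\gamma^+}$ and on $X_{\gamma^-}$.

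We use three standard facts about nonelementary hyperbolic groups. The pairs $(\gamma^+,\gamma^-)$ are dense in $\partial\Gamma\times\partial\Gamma$. The elements of infinite order generate $\Gamma$. The action on distinct triples of $\partial\Gamma$ is cocompact.

*Step 1: local constancy.* For fixed $x$, the angle $\angle_x$ is continuous on $A\times A$ and takes finitely many values. So the direction of $[x,\xi)$ at $x$ is locally constant in $\xi$. In particular, $x\in P(\xi,\eta)$ is an open condition on $(\xi,\eta)$.

For distinct $\xi,\eta,\zeta$, Lemma 2.1 provides a point $x\in P(\xi,\eta)\cap P(\xi,\zeta)$. The same $x$ works for all nearby triples. The map $h_{\xi\zeta}h_{\eta\xi}$ has trivial linear part and sends $[x,\eta)$ to $[x,\zeta)$. So, among these nearby triples, it does not depend on $\xi$. Moving one vertex at a time, we see that triviality of the holonomy is a locally constant property of a quadrilateral.

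*Step 2: an invariant coherent family.* We adapt the classical argument that recovers cross-ratios from translation lengths. If $\gamma$ has infinite order and $\xi\ne\gamma^-$, equivariance gives
$$h_{\gamma\xi,\gamma^-}\circ\gamma=\gamma\circ h_{\xi,\gamma^-}=h_{\xi,\gamma^-}.$$
So $\gamma:X_\xi\to X_{\gamma\xi}$ is the holonomy along the path $(\xi,\gamma^-,\gamma\xi)$.

Take $\gamma_1,\gamma_2$ of infinite order with four distinct fixed points. Put $g=\gamma_1^k\gamma_2^k$ and $g'=\gamma_2^k\gamma_1^k$. For large $k$ these have infinite order, and $g^+\to\gamma_1^+$, $g'^+\to\gamma_2^+$ as $k\to\infty$. Moreover $\gamma_2^kg^+=g'^+$ and $\gamma_1^kg'^+=g^+$. Hence the holonomy around $(g^+,\gamma_2^-,g'^+,\gamma_1^-)$ is the action of $g$ on $X_{g^+}$, which is trivial.

By Step 1, the holonomy around $(\gamma_1^+,\gamma_2^-,\gamma_2^+,\gamma_1^-)$ is trivial. By density and Step 1, the same holds for every quadrilateral. Lemma 7.1 now gives a coherent family. It is determined by its point in $X_{\gamma^+}$, so it is invariant under each $\gamma$ of infinite order. It is therefore $\Gamma$-invariant.

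*Step 3: thinness.* Let $x\in l_{\xi\eta}$ and let $(\xi',\eta')$ be close to $(\xi,\eta)$. By Step 1, $[x,\xi')\cup[x,\eta)$ is a line, and by coherence it is $l_{\xi'\eta}$. Repeating the argument at the other end gives $x\in l_{\xi'\eta'}$.

For a triple $\xi_1,\xi_2,\xi_3$, choose points $p_i\in l_{\xi_i\xi_j}\cap l_{\xi_i\xi_k}$. The same points work for nearby triples, whose gaps therefore lie in the segments $[p_i,p_j]$. So gap lengths are locally bounded and $\Gamma$-invariant. By cocompactness on triples they are bounded. By Theorem B, the invariant closed convex hull $C$ of $Y$ lies within bounded distance of $Y$.

*Step 4: cocompactness.* Fix $o\in X$. Let $(g_k)_{k\in\mathbb Z}$ be a geodesic from $\xi$ to $\eta$ in a Cayley graph of $\Gamma$. The pairs $g_k^{-1}(\xi,\eta)$ lie in a fixed compact set of pairs of distinct points. By the first paragraph of Step 3 and invariance, $d(g_ko,l_{\xi\eta})$ is uniformly bounded.

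Since $(g_ko)$ is a bi-infinite quasigeodesic with uniform constants, the whole line $l_{\xi\eta}$ lies within a uniform distance of it. So $Y$, and hence $C$, lies within bounded distance of $\Gamma o$. Since $X$ is proper, $\Gamma$ acts cocompactly on $C$. ∎
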